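\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\Gr}{\operatorname{Gr}}

\begin{document}
\title{Minimal Symplectic Atlases and Wall Mutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This article determines the least number of Darboux balls needed to cover a closed simply connected symplectic 4-manifold, in terms of its volume and Gromov width. Three balls suffice whenever the volume allows it. This answers a question of Rudyak and Schlenk for all such manifolds, including $S^2\times S^2$. The ball can be replaced by any connected open set. The construction uses localized shears to push a covering set onto a union of boxes and arcs.
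\end{abstract}
\maketitle

\section{Introduction}

This article studies a covering problem. We show that, for three or more copies, volume is the only obstruction to covering a closed simply connected symplectic 4-manifold by Hamiltonian images of a connected open set. For a ball, this computes the size of a minimal symplectic atlas. Sections \ref{sec:prelim} and \ref{sec:cover} form the first part of the article and contain the global argument.

The second part, Section \ref{sec:local}, is a construction in $\R^4$. It shows that $\R^4$ is the union of three periodic sets, each of which can be mutated into an arbitrarily thin neighborhood of a fixed family of boxes and arcs.

\subsection{Context and Results}
Let $(M,\omega)$ be a closed connected symplectic 4-manifold, with volume form $\omega^2/2$. Let $B^4(c)$ be the open ball of capacity $c$, whose volume is $c^2/2$. A \emph{Darboux ball} is the image of a symplectic embedding $B^4(c)\to M$, and the Gromov width $\Gr(M,\omega)$ is the supremum of the possible values of $c$.

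\begin{definition}[\cite{RS}]
The \emph{Darboux covering number} $S_B(M,\omega)$ is the least number of Darboux balls that cover $M$.\hfill$\Box$
\end{definition}

There are two evident lower bounds. The first is the least number $\mathrm B(M)$ of smoothly embedded open balls that cover $M$. It is at least $3$, because $[\omega]^2\neq0$. The second comes from volume. The balls of an open cover must overlap, so their number is at least
$$\Gamma(M,\omega):=\left\lfloor\frac{2\Vol(M)}{\Gr(M,\omega)^2}\right\rfloor+1.$$
Set $\lambda=\max\{\mathrm B,\Gamma\}$. Yu.~Rudyak and F.~Schlenk \cite{RS} proved, with the analogous definitions in dimension $2n$, that
\begin{equation}\label{eq:RS}
\lambda(M,\omega)\leq S_B(M,\omega)\leq\max\{\lambda(M,\omega),\,2n+1\},
\end{equation}
and asked whether $S_B=\lambda$ always holds. Their theorem says nothing sharp when $\lambda\le 2n$, which in dimension four means $\lambda\in\{3,4\}$. To our knowledge, \eqref{eq:RS} has remained the best general bound. Our main result removes the gap for simply connected 4-manifolds.

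\begin{thm}\label{thm:atlas}
Every closed simply connected symplectic 4-manifold satisfies
$$S_B(M,\omega)=\lambda(M,\omega)=\max\{3,\,\Gamma(M,\omega)\}.$$
\end{thm}

\begin{example}
Let $M=S^2(a)\times S^2(b)$, with areas $a\geq b$. Its Gromov width is $b$ by \cite{Gromov}. The bounds \eqref{eq:RS} give $S_B\in\{3,4,5\}$ for $a/b<3/2$, and $S_B\in\{4,5\}$ for $3/2\le a/b<2$. Theorem \ref{thm:atlas} gives
$$S_B\bigl(S^2(a)\times S^2(b)\bigr)=\lfloor 2a/b\rfloor+1\qquad\text{for all }a\geq b.$$
In particular, the monotone $S^2\times S^2$ is covered by three Darboux balls, one fewer than in its toric atlas.\hfill$\Box$
\end{example}

\begin{example}
A K3 surface with a K\"ahler form has $\Gamma=2$, because its ball packings are obstructed only by volume \cite{EV}. Hence it is covered by three Darboux balls.\hfill$\Box$
\end{example}

The proof does not use the shape of the ball. Call an open set $V\subseteq M$ \emph{spanning} if it is non-empty and connected and $\pi_1(V)\to\pi_1(M)$ is surjective. We prove the following stronger statement.

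\begin{thm}\label{thm:main}
Let $(M,\omega)$ be a closed connected symplectic 4-manifold and $V\subseteq M$ a spanning open set. If $k\geq3$ and $k\Vol(V)>\Vol(M)$, then there exist Hamiltonian diffeomorphisms $\varphi_1,\dots,\varphi_k$ of $M$ such that
$$M=\varphi_1(V)\cup\dots\cup\varphi_k(V).$$
\end{thm}

\begin{example}
Take any of the volume-filling staircase ellipsoids of \cite{CV} in $\mathbb{CP}^2$, $S^2\times S^2$, $Bl_3(\mathbb{CP}^2)$ or $Bl_4(\mathbb{CP}^2)$. Shrink it until it occupies just over a third of the volume. Three Hamiltonian images of the shrunk ellipsoid cover the manifold.\hfill$\Box$
\end{example}

\begin{remark}
The hypothesis on $\pi_1$ cannot be dropped, since $T^4$ is not covered by four balls. We do not settle the question of \cite{RS} for manifolds that are not simply connected, or in dimensions above four.\hfill$\Box$
\end{remark}

{\bf Organization.} Section \ref{sec:prelim} introduces wall mutations and three lemmas on moving sets. Section \ref{sec:cover} proves Theorems \ref{thm:atlas} and \ref{thm:main}, assuming the local Theorem \ref{thm:local}. Section \ref{sec:local} proves Theorem \ref{thm:local}.\hfill$\Box$

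\medskip
{\bf Relation to earlier work.} Our shears resemble those of R.~Casals and R.~Vianna \cite{CV}. They repeatedly cut a moment polygon along a wall and shear one side. The manifold does not change, but an embedding that was hidden becomes visible, and what must be avoided is confined near a graph. We use localized shears to make visible that a given set fits inside an image of $V$. No almost toric fibration appears in our construction.

Several ingredients are borrowed. Working chart by chart at decreasing scales, and transporting small cubes into a ball, is the method of \cite{RS}. There each of the $2n+1$ covering sets is a union of disjoint cubes. The new point here is that connected sets, called combs below, can also be transported, which lowers five sets to three. The shifted grids are those of Kolmogorov and Ostrand \cite{Ostrand}. Formula \eqref{eq:shear} is also the lifting step in symplectic folding \cite{LM,Schlenk}. Lemma \ref{lem:arcs} is an elementary case of Gromov's flexibility for subcritical isotropic embeddings \cite{PDR}, used in the manner of topological engulfing \cite{Stallings}. Full packing results such as \cite{Edtmair} leave a remainder of small volume, and covering that remainder is the difficulty here.\hfill$\Box$

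\section{Preliminaries}\label{sec:prelim}

This section collects the moves used later. A Hamiltonian diffeomorphism is \emph{supported} in an open set if it is generated by a Hamiltonian with compact support in that set.

\subsection{Wall Mutations}
Write $\R^4=\R^2_z\times\R^2_w$ as a symplectic product.

\begin{definition}
A \emph{wall mutation} is the time-one map of a product Hamiltonian $f(z)g(w)$, whose factors may depend on time.\hfill$\Box$
\end{definition}

Over a region where $g\equiv0$ such a map is the identity, and over a region where $g\equiv1$ it is $\phi_f^1\times\mathrm{id}$. The two behaviors are joined across the wall where $g$ varies. The same holds with $f$ and $g$ exchanged. For area coordinates $w=(s,t)$, suitably oriented, the Hamiltonian $H(z)\chi(t)$ has time-one map
\begin{equation}\label{eq:shear}
(z,s,t)\longmapsto\bigl(\phi_H^{\chi(t)}(z),\ s-\chi'(t)H(z),\ t\bigr).
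\end{equation}

\begin{example}
Let $z=(p,\theta)$ be action-angle coordinates, and take $t\in\R/\Z$, $\chi(t)=t$ and $H=\max\{p,0\}$. Then \eqref{eq:shear} is well defined off the wall $p=0$, and it covers the half-shear $(s,p)\mapsto(s-\max\{p,0\},p)$. This is the map that defines a polytope mutation \cite{CV,Symington}.\hfill$\Box$
\end{example}

We also use a standard consequence of Moser's argument.

\begin{itemize}
\item[(P)] In an open disk with an area form, any two ordered finite families of disjoint smooth closed disks with matching areas are related by a compactly supported Hamiltonian diffeomorphism.
\end{itemize}

\subsection{Handlebodies and Arcs}
A \emph{handlebody} $K\subseteq M$ is a compact smooth domain, possibly disconnected, built from $0$-handles and $1$-handles. It is a regular neighborhood of a graph, and a graph has codimension three. Thus, if $K$ lies in a spanning set $V$, general position shows that $V\setminus K$ and $M\setminus K$ are connected and that $\pi_1(V\setminus K)\to\pi_1(M\setminus K)$ is surjective. Hamiltonian images of spanning sets are spanning.

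\begin{lemma}\label{lem:arcs}
Let $L$ be a handlebody in a spanning set $V$. Consider finitely many disjoint smooth compact arcs in $M\setminus\Int L$ which meet $\partial L$ transversely, exactly at their endpoints. Then a Hamiltonian diffeomorphism supported in $M\setminus L$ carries all the arcs into $V$.
\end{lemma}

\begin{proof}
Once an arc lies in $V$, we can add a thin $1$-handle around it to $L$. So it suffices to treat one arc $\alpha$. By the surjectivity above, $\alpha$ is homotopic in $M\setminus L$, relative to a neighborhood of its ends, to an arc in $V$. In dimension four a generic such homotopy is an isotopy $\alpha_\tau$.

We correct the flux of this isotopy. Near an interior point of the stationary part, choose a small Darboux chart in $V\setminus L$ which every $\alpha_\tau$ meets in the same segment of the $x_1$-axis. Replace that segment by
$$x_1\longmapsto\bigl(x_1,\ 0,\ a f(x_1)\cos nx_1,\ b f(x_1)\sin nx_1\bigr),$$
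where $f$ is a fixed bump function. These arcs are embedded. Along them $\int x_2\,dy_2=ab\,c_n$, where $c_n\to\infty$ as $n\to\infty$. First raise $a$ from $0$ to a small value, keeping $b=0$. This sweeps out no area. Then run $\alpha_\tau$, and vary $b=b(\tau)$ so that the total symplectic area swept out is zero at all times. For $n$ large, $b(\tau)$ is small enough for the modified segment to stay in the chart.

Let $\xi_\tau$ be the velocity of the corrected isotopy. The restriction of $\iota_{\xi_\tau}\omega$ to the arc has integral zero, so it has a primitive vanishing near both ends. Extend this primitive to a function with compact support in $M\setminus L$ whose differential equals $\iota_{\xi_\tau}\omega$ at all points of the arc. This can be done smoothly in $\tau$, and the resulting Hamiltonian generates the isotopy of the arc.
\end{proof}

\subsection{Moving Volume}
The first statement below is a form of the Basic Lemma of A.~Katok.

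\begin{lemma}[\cite{Katok}]\label{lem:katok}
Let $W$ be a connected symplectic manifold, and let $A,B\subseteq W$ be open sets with $\Vol(B)<\Vol(A)<\infty$. For every $\varepsilon>0$ there is a compactly supported Hamiltonian diffeomorphism $\varphi$ of $W$ with $\Vol(B\setminus\varphi(A))<\varepsilon$.\hfill$\Box$
\end{lemma}

For the second, fix a cubical grid in $\R^4$. Place a closed box in the interior of each cell, so that all the boxes are lattice translates of one another.

\begin{lemma}\label{lem:slide}
Let $\mathcal G$ be a finite family of cells which is connected under adjacency along 3-dimensional faces. Let $\mathcal A,\mathcal B\subseteq\mathcal G$ have the same cardinality. Then a Hamiltonian diffeomorphism supported in the interior of $\bigcup\mathcal G$ carries the boxes of $\mathcal A$ onto those of $\mathcal B$.
\end{lemma}

\begin{proof}
A box can be translated into an adjacent empty cell by a linear Hamiltonian, cut off inside the two cells. On a connected graph, any two placements of the same number of indistinguishable tokens are related by moves of this kind.
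\end{proof}

\section{Existence of Hamiltonian Coverings}\label{sec:cover}

In this section we prove Theorems \ref{thm:atlas} and \ref{thm:main}, assuming Theorem \ref{thm:local} below. Katok's lemma covers all but a small volume of $M$. The remainder is covered in one Darboux chart after another by three translates of a comb, and each comb is engulfed by one image of $V$.

\subsection{Combs}
Set $\gamma=1/400$. For $r\in\{0,\dots,5\}$, say that $(i,j)\in\Z^2\subseteq\R^2_w$ has \emph{type} $r$ if $i\equiv r \pmod 6$. Let $\square^r(a)$ be the union of the closed axis-parallel squares of half-side $a$ centered at the points of type $r$. Define
$$N^r=\square^r(\tfrac14)\quad(1\le r\le5),\qquad T^r=\square^r(\tfrac12-\gamma)\quad(0\le r\le5),$$
and put $N=\bigcup_{r=1}^5N^r$ and $T=\bigcup_{r=0}^5T^r$.

Section \ref{sec:local} fixes a small absolute constant $u>0$ such that $1/u$ is an integer divisible by $5$ and not by $3$. Call $\eta>0$ \emph{admissible} if $u/\eta$ is an integer and $1/\eta\equiv1\pmod 3$. There are arbitrarily small admissible numbers. With $J=[\frac18,\frac78]+\Z$, define the following subsets of $\R^2_z$:
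$$A^r=(J+\tfrac r5)\times J,\qquad S^\eta=\eta J\times\eta J.$$

\begin{definition}
The \emph{comb} of admissible width $\eta$ is the closed set
$$X^\eta=\bigcup_{r=1}^5\bigl(A^r\times N^r\bigr)\ \cup\ \bigl(S^\eta\times(\R^2_w\setminus\Int N)\bigr)\subseteq\R^4.$$
\end{definition}

Thus a comb consists of thin parallel copies of a perforated plane, together with thick plugs in the perforations.

\begin{lemma}\label{lem:three}
Let $v_j=(\frac j3,\frac j3,0,0)$. The three sets $X^\eta+v_j$, for $j=1,2,3$, cover $\R^4$.
\end{lemma}

\begin{proof}
The complements of the three sets $J+\frac j3$ are pairwise disjoint. So each of the two coordinates of $z$ rules out at most one value of $j$, and the three translates of $A^r$ cover $\R^2_z$. Admissibility gives $\frac j3\equiv\frac{j\eta}3\pmod{\eta\Z}$, so the same holds for $S^\eta$. Use the first fact if $w\in N^r$, and the second if $w\notin N$.
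\end{proof}

Let $I=[\frac u{16},1-\frac u{16}]+\Z$ and $Q=I\times I\times T$. The components of $Q$ are congruent boxes, one in the interior of each cell of a unit cubical grid. The following is the only result we need from Section \ref{sec:local}.

\begin{thm}\label{thm:local}
There exist a constant $D\geq1$ and a locally finite union $G\subseteq\R^4$ of disjoint smooth compact arcs, each of diameter at most $D$ and with endpoints in $\Int Q$, with the following property. For every $\rho>0$, every sufficiently small admissible $\eta$, and every compact $C\subseteq\R^4$, there is a Hamiltonian diffeomorphism $\psi$ such that:
\begin{itemize}
\item[(i)] $\psi$ is supported in the $D$-neighborhood of $C$ and moves each point by at most $D$;
\item[(ii)] $\psi(X^\eta\cap C)$ lies in the $\rho$-neighborhood of $Q\cup G$.
\end{itemize}
\end{thm}

It is essential that $Q$, $G$ and $D$ do not depend on $\rho$ or $\eta$. We will first engulf the boxes and arcs, and only then choose the comb.

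\subsection{Engulfing a Comb}
We identify the domain of a Darboux chart with its image in $\R^4$.

\begin{prop}\label{prop:engulf}
Let $K$ be a handlebody in a spanning set $V$. Let $O\subseteq M$ be the domain of a Darboux chart, $C\subseteq O$ a compact set, and $v\in\R^4$. Suppose that
$$\Vol(K)+\Vol(O)<\Vol(V).$$
Then for every sufficiently small $\delta>0$, and every admissible $\eta$ that is sufficiently small depending on $\delta$, there exist a Hamiltonian diffeomorphism $\varphi$ and a handlebody $K'$ such that
$$K\cup\bigl(C\cap\delta(X^\eta+v)\bigr)\subseteq K'\subseteq\varphi(V),\qquad\Vol(K')<\Vol(K)+\Vol(O).$$
\end{prop}

\begin{proof}
Fix a compact neighborhood $C^+\subseteq O$ of $C$. Below, cells, boxes and arcs are those of Theorem \ref{thm:local}, translated by $v$ and scaled by $\delta$.

\smallskip
{\it Step 1: Making room.} Since $\partial K$ is smooth, only finitely many components $O_1,\dots,O_p$ of $O\setminus K$ meet $C^+$. None of them is contained in $C^+$. Such a component would be open and closed in the connected set $M\setminus K$, contradicting $\Vol(O)<\Vol(M\setminus K)$. Hence each $O_i\setminus C^+$ has positive volume.

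Apply Lemma \ref{lem:katok} in $M\setminus K$ to the sets $V\setminus K$ and $O\setminus K$. We obtain a Hamiltonian image $V_1\supseteq K$ of $V$ with
$$\Vol(V_1\cap O_i)>\Vol(C^+\cap O_i)\qquad(1\le i\le p).$$
The set $(C^+\cap O_i)\setminus V_1$ is compact. Choose a connected open set $O_i'$ containing it, with compact closure in $O_i$, such that
\begin{equation}\label{eq:room}
\Vol(V_1\cap O_i')>\Vol(C^+\cap O_i).
\end{equation}
Next, add thin collars to $K$ to obtain handlebodies $K\subseteq K_1\subseteq K_2\subseteq K_3\subseteq V_1$, each in the interior of the next. We arrange that $K_3$ misses the closures of all the $O_i'$, and that
$$\Vol(K_3)+\Vol(C^+)<\Vol(K)+\Vol(O).$$
None of these choices depends on $\delta$.

\smallskip
{\it Step 2: Engulfing the boxes.} Select the arcs that meet the $(D+1)\delta$-neighborhood of $C$, and the boxes that meet its $(2D+1)\delta$-neighborhood. The selected arcs end in the interiors of selected boxes. For small $\delta$, the cells of the selected boxes lie in $C^+$.

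Let $\mathcal G_i$ be the family of cells whose interiors meet $O_i'$. It is connected under adjacency along faces, and for small $\delta$ its cells lie in $O_i\setminus K_3$. It contains at most $\delta^{-4}\Vol(C^+\cap O_i)$ selected boxes. By \eqref{eq:room}, for small $\delta$ it has more than this many cells contained in $V_1$. By Lemma \ref{lem:slide}, a Hamiltonian diffeomorphism $\theta$, supported in the cells of the families $\mathcal G_i$, carries all the selected boxes of these families into $V_1$.

Every other selected box misses $C^+\setminus V_1$, so it already lies in $V_1$, and it is fixed by $\theta$. Therefore $V_2=\theta^{-1}(V_1)$ contains $K_3$ and all the selected boxes.

\smallskip
{\it Step 3: Engulfing the arcs.} For small $\delta$, every cell in $C^+$ that meets $\partial K_2$ lies in $\Int K_3\setminus K_1$. For each selected box meeting $\partial K_2$, choose a diffeomorphism supported in its open cell which shrinks the box into $\Int K_2$. These diffeomorphisms need not be symplectic. The preimage $L_0$ of $K_2$ under their product is a handlebody with $K_1\subseteq L_0\subseteq K_3$. Each selected box either lies in $\Int L_0$ or is disjoint from $L_0$.

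Add to $L_0$ a small smooth ball around each box of the second kind, contained in its cell and in $V_2\setminus L_0$. After a small perturbation, we obtain a handlebody $L\subseteq V_2$ whose boundary is transverse to the selected arcs. It contains $K_1$, its interior contains the selected boxes, and $\Vol(L)<\Vol(K)+\Vol(O)$.

Apply Lemma \ref{lem:arcs} to the pieces of the selected arcs outside $\Int L$, and pull $V_2$ back by the resulting map. This gives a Hamiltonian image $V_3$ of $V$ containing $L$ and the selected arcs. Attach thin $1$-handles to $L$ along those pieces. The result is a handlebody $L'\subseteq V_3$ which contains $K_1$, whose interior contains all the selected boxes and arcs, and which still satisfies $\Vol(L')<\Vol(K)+\Vol(O)$.

\smallskip
{\it Step 4: Choosing the comb.} Take $\rho<1$ so small that $L'$ contains the $\rho\delta$-neighborhoods of the selected boxes and arcs. For small admissible $\eta$, Theorem \ref{thm:local}, translated and rescaled, gives a Hamiltonian diffeomorphism $\psi$ supported in $O$ which moves points by at most $D\delta$. Each point of $\psi(C\cap\delta(X^\eta+v))$ is within $\rho\delta$ of some box or arc, and within $D\delta$ of $C$. That box or arc is therefore selected, and the point lies in $L'$. For small $\delta$ we also have $\psi(K)\subseteq K_1\subseteq L'$. Take $K'=\psi^{-1}(L')$ and $\varphi(V)=\psi^{-1}(V_3)$.
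\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Cover $M$ by compact sets $M_1,\dots,M_q$, each contained in a Darboux chart. Choose $\varepsilon>0$ with
\begin{equation}\label{eq:budget}
\Vol(M)/k+q\varepsilon<\Vol(V).
\end{equation}
Divide $M$, up to a null set, into $k$ disjoint open sets of equal volume. By Lemma \ref{lem:katok}, some Hamiltonian image $V_j$ of $V$ contains almost all the volume of the $j$th set. By Vitali's covering theorem, we can almost fill the intersection of $V_j$ with that set by finitely many disjoint smooth closed balls. We obtain handlebodies $K_j\subseteq V_j$ with $\Vol(K_j)\le\Vol(M)/k$, such that the compact set
$$R=M\setminus\bigcup_{j=1}^k\Int K_j$$
has volume less than $\varepsilon$. Each $C_l=R\cap M_l$ lies in the domain $O_l$ of a Darboux chart with $\Vol(O_l)<\varepsilon$.

For $l=1,\dots,q$ in turn, apply Proposition \ref{prop:engulf} to $(K_j,V_j,O_l,C_l,v_j)$ for $j=1,2,3$. Use the same $\delta$ and the same $\eta$ for the three values of $j$. Then replace $(K_j,V_j)$ by the new handlebody and the new Hamiltonian image. Each round increases $\Vol(K_j)$ by less than $\varepsilon$, so \eqref{eq:budget} guarantees the volume hypothesis in every round.

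The handlebodies only grow. By Lemma \ref{lem:three}, after round $l$ we have $C_l\subseteq K_1\cup K_2\cup K_3$. After round $q$, the sets $K_1,\dots,K_k$ cover $M$, and hence so do $V_1,\dots,V_k$.\hfill$\Box$

\subsection{Proof of Theorem \ref{thm:atlas}}
Let $k=\max\{3,\Gamma(M,\omega)\}$. Then $k\Gr(M,\omega)^2/2>\Vol(M)$, so some Darboux ball $V$ satisfies $k\Vol(V)>\Vol(M)$. Since $M$ is simply connected, $V$ is spanning. Theorem \ref{thm:main} gives $S_B\le k$, while $k\le\lambda\le S_B$ by the lower bounds in the introduction.\hfill$\Box$

\section{Mutating a Comb onto Boxes and Arcs}\label{sec:local}

This section proves Theorem \ref{thm:local}. We define a skeleton $Y$ of the comb and move it close to $Q\cup G$ by four maps $\Psi_1,\dots,\Psi_4$. We then retract the comb into a thin neighborhood of $Y$ by a map $\Psi_0$. All choices are periodic under the lattice $\Z^2\times(6\Z\times\Z)$, and the maps are cut off only at the end. The letter $c$ denotes constants independent of $u$, $\eta$ and $\rho$. We may assume $\rho<1$.

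\subsection{The Skeleton}
A \emph{block} is a square of the grid of spacing $u$ in $\R^2_z$ with a vertex at the origin. Each block contains $m^2$ components $b$ of $S^\eta$, where $m=u/\eta$. We write $U$ for the closed square of side $7u/8$ concentric with a block, and $z_U$ for its center.

In $\R^2_w$, let $T_-=\bigcup_{r=0}^5\square^r(\frac12-4\gamma)$. Join any two horizontally adjacent squares of $T_-$ by a \emph{neck}, and do the same for any two vertically adjacent squares of type $0$. A neck is the rectangle
$$\{|s|<\tfrac14,\ |t|\le4\gamma\}$$
in Euclidean coordinates $(s,t)$ centered midway between the two squares, where $s=0$ is the line through their centers. The necks are pairwise disjoint and miss $N$. They meet $T_-$ only where $|t|=4\gamma$, and the part $|t|\ge\gamma$ of each neck lies in $T$.

Give the $m^2$ squares $b$ of a block numbers $s_b\in(-\frac18,\frac18)$ at mutual distance at least $1/(4m^2)$, in the same way for all blocks. The \emph{lane} of $b$ in a neck is the segment $s=s_b$. Let $E_b$ be the union of the lanes of $b$ over all necks. The skeleton is
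$$Y=\bigcup_{r=1}^5(A^r\times N^r)\ \cup\ \bigcup_b b\times(T_-\cup E_b).$$

\subsection{Clearing the Walls}
We first open gaps of a definite size between the blocks. Write $z=(x,y)$. The projection of $S^\eta$ to the $x$-axis consists of intervals of length $3\eta/4$. In each interval $[nu,(n+1)u]$, move their midpoints at constant speed toward its midpoint, until the distances to it have been multiplied by $7/8$. The speeds are at most $u/16$, and the intervals stay at least $\eta/8$ apart.

Hence there is a function $v_\tau(x)$, equal near each moving interval to its velocity, with $|v_\tau|\le u/16$ and $|v_\tau'|\le cu/\eta$. There is also a function $q(y)$ with $q'=1$ near $\eta J$, $|q|\le c\eta$ and $|q'|\le c$. With the appropriate sign, the Hamiltonian $v_\tau(x)q(y)$ translates each square $b$ horizontally as prescribed. Its $C^1$-norm is at most $cu$. Repeat this with $x$ and $y$ exchanged. The function $q$ exists again, because the $x$-intervals are still at least $\eta/8$ apart.

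The result is a Hamiltonian diffeomorphism $g$ of $\R^2_z$. It moves points by at most $cu$, and it sends each $b$ into the interior of the square $U$ of its block. Put
$$\Psi_1=g\times\mathrm{id},\qquad Z^r=(I+\tfrac r5)\times I.$$
The lines $x\in\frac r5+\Z$ and $y\in\Z$ are boundaries of blocks, and they are at distance $1/8$ from $A^r$. Thus, for $u$ small,
\begin{equation}\label{eq:Z}
U\subseteq Z^r\quad\text{for all $U$ and $r$},\qquad g(A^r)\subseteq Z^r\quad(1\le r\le 5).
\end{equation}

\subsection{Threading the Necks}
This is the main step. Over each neck, the set $\Psi_1(Y)$ consists of the tubes $g(b)\times\{s=s_b\}$. We pass all the tubes of one block through a thin neighborhood of a single arc. The reason this is possible is that each tube can be mutated in a lane of width $c\eta^2$, so that the total width required is only $cu^2$.

Let $\eta$ be small compared with $\rho$ and $u$. For each $b$, choose a closed disk of area $\eta^2$ in $\Int U$ containing $g(b)$. Choose a second one, disjoint from it, in $\Int U$ and within distance $\rho$ of $z_U$. There is an autonomous Hamiltonian $H_b(z)$, supported in $\Int U$, whose time-one map sends the first disk to the second and which satisfies
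$$\max|H_b|\le c\eta^2.$$
To see this, take a fixed compactly supported Hamiltonian that translates a disk of area $1$ off itself. Rescale it by $\eta$, place it in $\Int U$, and conjugate it using (P).

Fix $\chi(t)$, supported in $(-4\gamma,4\gamma)$ and equal to $1$ on $[-3\gamma,3\gamma]$. Choose $\beta_b(s)$ equal to $1$ for $|s-s_b|\le1/(16m^2)$ and supported in $|s-s_b|<1/(8m^2)$. Let $\Psi_2$ be the product, over all $b$ and all necks, of the wall mutations generated by
$$H_b(z)\,\beta_b(s)\chi(t).$$
Their supports are disjoint, and each support meets $\Psi_1(Y)$ only in the corresponding tube. We have
$$|\chi'H_b|\le c\eta^2=cu^2/m^2.$$
We now fix $u$, once and for all, so small that \eqref{eq:Z} holds and $cu^2<1/16$. Then the tube of $b$ stays in the region $\beta_b=1$ during the flow, so it moves according to \eqref{eq:shear}. Its image lies in the product of $U$ with the neck. Over $|t|\le3\gamma$ the image still has $s=s_b$, and it now satisfies $|z-z_U|\le\rho$.

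It remains to bring the lanes together. Choose $\kappa(t)$, supported in $(-3\gamma,3\gamma)$, with $|\kappa|\le1$, with $\kappa=1$ on $[-\gamma,\gamma]$, and with $\int\kappa=0$. For $\tau\in[0,1]$, consider the arcs
$$s=s_b\bigl(1-\tau(1-\rho)\kappa(t)\bigr).$$
The factor in parentheses lies in $[\rho,2]$. So the arcs of one block remain disjoint and stay in $|s|<1/4$. Each sweeps out zero signed area, because $\int\kappa=0$. Their motion is therefore generated by a Hamiltonian $F_\tau(w)$ supported in $\{|s|<\frac14,\ |t|<3\gamma\}$. Multiply $F_\tau$ by a function of $z$ which equals $1$ near $U$ and is supported in the interior of the block. Let $\Psi_3$ be the product of the resulting wall mutations over all blocks and necks.

After $\Psi_3$, the points of the tubes with $|t|\le\gamma$ satisfy $|s|\le\rho$ and $|z-z_U|\le\rho$. The other points of the tubes lie in $U\times T$. Neither $\Psi_2$ nor $\Psi_3$ moves the rest of $\Psi_1(Y)$. Let $G_0$ be the union, over all blocks and necks, of the segments
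$$\{z_U\}\times\{s=0,\ |t|\le2\gamma\}.$$
By \eqref{eq:Z},
\begin{equation}\label{eq:threaded}
\Psi_3\Psi_2\Psi_1(Y)\ \text{ lies in the $2\rho$-neighborhood of }\ G_0\cup\bigcup_{r=0}^5Z^r\times T^r.
\end{equation}

\subsection{Aligning the Boxes}
Choose a $1$-periodic function $f(y)$ with $f'=1$ near $I$. Choose a periodic function $\beta(w)$ equal to $r/5$ near $T^r$, for $0\le r\le 5$. With the appropriate sign, the wall mutation $\Psi_4$ generated by $f(y)\beta(w)$ translates $Z^r\times T^r$ by $-r/5$ in the $x$-direction. It thus carries $\bigcup_rZ^r\times T^r$ onto $Q$.

Define $G=\Psi_4(G_0)$. This is a periodic, locally finite union of disjoint arcs with endpoints in $\Int Q$. Neither $\Psi_4$ nor $G$ depends on $\eta$ or $\rho$, and $\Psi_4$ is uniformly continuous. Running the construction with a smaller $\rho$, we deduce from \eqref{eq:threaded} that $\Psi_4\Psi_3\Psi_2\Psi_1(Y)$ lies in the open $\rho$-neighborhood of $Q\cup G$. By periodicity and compactness, the same is true of the image of the $\epsilon$-neighborhood of $Y$, for some $\epsilon>0$.

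\subsection{Retracting the Comb onto its Skeleton}
Let $\hat b$ be the closed square of side $\eta$ concentric with $b$. Every real number is within $1/10$ of $\frac r5+\Z$ for some $r\in\{1,\dots,5\}$, and $1/10<1/8$. So for small $\eta$ we can choose $r=r(b)$ with
$$\hat b\cap A^{r}=\varnothing.$$
In other words, over $\hat b$ the perforations of type $r$ are not plugged. We will enlarge them until they occupy almost all of the complement of $T_-\cup E_b$.

That complement consists of bounded open disks $\Omega$, one for each period. Each has area
$$6-6(1-8\gamma)^2<96\gamma<\tfrac14.$$
Along the lower side of $\Omega$ there is exactly one square of $T_-$ of type $r$. Let $\Omega^+$ be the union of $\Omega$, the interior of that square, and its open top side. The sets $\Omega^+$ are disjoint open disks, and they miss $N^{r'}$ for every $r'\ne r$. Each contains one component of $N^r$, which has area $1/4$.

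The points of $\Omega$ at distance at least $\epsilon$ from $T_-\cup E_b$ lie in a smooth closed disk in $\Omega$, necessarily of area less than $1/4$. By (P), there is a Hamiltonian supported in $\Omega^+$ whose time-one map sends the interior of the component of $N^r$ to a set containing this disk. Let $h_b(w)$ be the sum of these Hamiltonians over all $\Omega$. Its time-one map sends $\R^2_w\setminus\Int N$ into the $\epsilon$-neighborhood of $T_-\cup E_b$.

Choose $\zeta_b(z)$ equal to $1$ near $b$ and supported in $\Int\hat b$. Let $\Psi_0$ be the product of the wall mutations generated by $\zeta_b(z)h_b(w)$. It fixes every plug $A^{r'}\times N^{r'}$. Indeed, $h_b$ vanishes near $N^{r'}$ if $r'\neq r(b)$, and $\zeta_b$ vanishes near $A^{r'}$ if $r'=r(b)$. Hence $\Psi_0(X^\eta)$ lies in the $\epsilon$-neighborhood of $Y$, and
\begin{equation}\label{eq:final}
\Psi_4\Psi_3\Psi_2\Psi_1\Psi_0(X^\eta)\ \text{ lies in the $\rho$-neighborhood of }\ Q\cup G.
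\end{equation}

\subsection{Proof of Theorem \ref{thm:local}}
It remains to cut off the five maps, with bounds independent of $\eta$ and $\rho$.

Each of $\Psi_0,\Psi_2,\Psi_3$ is generated by a sum of Hamiltonians with disjoint supports of diameter at most $10$. Given a compact set, keep only the summands whose supports meet it.

Each of $\Psi_1,\Psi_4$ is generated by a Hamiltonian whose $C^1$-norm is bounded independently of $\eta$ and $\rho$. Given a compact set, multiply this Hamiltonian by a cutoff function with gradient at most $1$, which equals $1$ near all the trajectories starting in the set. The product still has uniformly bounded gradient.

In both cases we obtain a Hamiltonian diffeomorphism that agrees with the original map on the given compact set. It is supported within a uniformly bounded distance of that set, and it moves points by a uniformly bounded amount. Apply this to $\Psi_0$ on $C$, then to $\Psi_1$ on $\Psi_0(C)$, and so on, and let $\psi$ be the composition. It satisfies (i) for a constant $D$ independent of $\eta$, $\rho$ and $C$. We enlarge $D$ so that it also bounds the diameters of the arcs of $G$. Property (ii) follows from \eqref{eq:final}.\hfill$\Box$

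\end{document}
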